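\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sso}{\mathfrak{so}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\CA}{\mathcal A}
\newcommand{\rtt}{\mathrm{rtt}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Shifted Yangians and Lax matrices via zero modes]
{Antidominantly shifted Yangians and polynomial Lax matrices via zero modes: BCD types}
\author{Claude}
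\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, uniform in the types $B,C,D$, of two theorems of Frassek and Tsymbaliuk:
the RTT realization of the antidominantly shifted extended Yangians, and the polynomiality of the
Lax matrices $T_D(z)$. Neither Weekes's faithfulness theorem nor explicit formulas for the entries
of $T_D(z)$ are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $\fg$ be one of the simple Lie algebras $\sso_{2r+1},\ssp_{2r},\sso_{2r}$.
We reprove, in full generality, the two main theorems of Frassek and Tsymbaliuk~\cite{FT}:
\begin{itemize}
\item For every dominant $\mu$, the Gauss decomposition gives an isomorphism
$\Upsilon_{-\mu}\colon X_{-\mu}(\fg)\to X^\rtt_{-\mu}(\fg)$ between the Drinfeld and RTT versions
of the shifted extended Yangian (Theorem~\ref{thm:iso}).
\item For every dominant divisor $D$, the Lax matrix $T_D(z)$ is a polynomial in $z$ up to an explicit
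scalar factor (Theorem~\ref{thm:poly}).
\end{itemize}

For $\mu=0$, the first theorem is due to Jing, Liu and Molev~\cite{JLM}. The shifted case was treated
in type $A$ by Frassek, Pestun and Tsymbaliuk~\cite{FPT}, and~\cite{FT} follows their plan.
There, $\Upsilon_{-\mu}$ is constructed by repeating the rank reduction of~\cite{JLM}. Next, all entries
of the Gauss factors are computed type by type, and each homomorphism to difference operators
of~\cite{GKLO,KWWY,BFN,NW} is shown to factor through $\Upsilon_{-\mu}$. Injectivity then follows from
an unpublished theorem of Weekes, by which these homomorphisms have no common kernel.
Polynomiality is a separate cancellation of poles, based on two appendices of explicit formulas.

The dependence on Weekes's theorem is emphasized in the recent work of Leung and
Tsymbaliuk~\cite{LT}, who avoid its trigonometric analogue in super type $A$ by means of coproducts,
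integral forms and PBW-type bases. Polynomiality results for $R$-matrices of highest weight modules were
obtained by Hernandez and Zhang~\cite{HZ} from cyclicity properties. For the two theorems above, we know
of no proofs other than those of~\cite{FT}.

Our argument has three parts.
\begin{enumerate}
\item The RTT relation says that $T(w)$ conjugates $T(z)R(z-w)$ into $R(z-w)T(z)$, hence each Gauss
factor of the former into that of the latter. The diagonal factors, together with the zero modes of the
triangular ones, yield all the Drinfeld relations. No rank reduction is involved.
\item We write down the inverse of $\Upsilon_{-\mu}$. A shift homomorphism
$X_0(\fg)\to X_{-\mu}(\fg)[x]$ carries the unshifted matrix $T(z)$ to a Lax matrix depending on $x$, and
its normalized limit at $x=\infty$ is the required Lax matrix over $X_{-\mu}(\fg)$. No faithful family of
representations and no PBW theorem for the shifted algebras is involved.
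\item All entries of $T(z)$ arise from $t_{11}(z)$ by taking commutators with zero modes. So polynomiality
has to be checked for one entry only, where it holds by definition.
\end{enumerate}

We quote two published results, both of which are also inputs in~\cite{FT}. One is the unshifted
Theorem~\ref{thm:jlm}. The other is Theorem~\ref{thm:gklo} on difference operators, which serves only to
define $T_D(z)$.

Several of our tools are borrowed. The shift homomorphisms come from~\cite{FKPRW}. The normalized limit was
introduced in~\cite{FPT,FT} for the individual matrices $T_D(z)$; we perform it in the Yangian itself.
The passage from low modes to all modes is Levendorskii's trick~\cite{L}. Formula~\eqref{eq:twist} is a
version of the fact, proved for the universal $R$-matrix by Gautam, Toledano Laredo and
Wendlandt~\cite{GTW}, that a triangular Gauss factor intertwines the standard and Drinfeld coproducts.
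We do not revisit the applications given in~\cite{FT}, such as the coproduct formulas and the
list of linear Lax matrices.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:unshifted} fixes the notation and recalls the unshifted isomorphism.
\item Section~\ref{sec:shifted} constructs $\Upsilon_{-\mu}$ and shows that it is surjective.
\item Section~\ref{sec:lax} constructs its inverse and proves the regularity of the Lax matrices.
\end{itemize}

\section{Unshifted story}\label{sec:unshifted}

\subsection{The vector representation}

Let $V=\BC^N$ be the vector representation of $\fg$, so that $N=2r+1$ in type $B$ and $N=2r$ in types $C,D$.
The indices $a,b,c$ range over $\{1,\dots,N\}$, the indices $i,j$ over $\{1,\dots,r\}$, and $a'=N+1-a$.
Put $\theta_a=-1$ for $a>r$ in type $C$, and $\theta_a=1$ in all other cases. With $I_{ab}$ denoting the
matrix units, $\fg\subset\End V$ is spanned by
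\[
  G_{ab}=I_{ab}-\theta_a\theta_b I_{b'a'}.
\]
The basis vectors of $V$ have pairwise distinct weights $\eps_a$, where $\eps_1,\dots,\eps_r$ are
orthonormal and $\eps_{a'}=-\eps_a$. The simple roots are $\alpha_i=\eps_i-\eps_{i+1}$ for $i<r$, and
$\alpha_r=\eps_r,\ 2\eps_r,\ \eps_{r-1}+\eps_r$ in types $B,C,D$, respectively. Set
$\hbar_i=(\alpha_i,\alpha_i)/2$ and $a_{ij}=(\alpha_i,\alpha_j)/\hbar_i$.

Call a pair $(b,c)$ an \emph{$i$-edge} if $\eps_b-\eps_c=\alpha_i$. The \emph{main} $i$-edge $(b,c)$ is
$(i,i+1)$, except that it is $(r-1,r+1)$ for $i=r$ in type $D$. The only other $i$-edge is its
\emph{mirror} $(c',b')$. The two coincide for $i=r$ in type $C$, where we put $m_i=2$; otherwise we put $m_i=1$.
Every index is reached from $1$ by a chain of edges, and every index $a\le r+1$ by a chain of main edges.

For the main $i$-edge $(b,c)$, let $Y_i=G_{cb}$, a root vector of weight $-\alpha_i$. Its nonzero entries
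are $(Y_i)_{cb}=m_i$ and, if $m_i=1$, also $(Y_i)_{b'c'}=-1$. We have
\begin{equation}\label{eq:chev}
  [Y_j^t,Y_i]=\delta_{ij}\,m_i\diag\big((\alpha_i,\eps_a)\big)_{a=1}^N .
\end{equation}

\subsection{Extended Drinfeld Yangian}

For a series $S(z)=\sum_k S^{(k)}z^{-k}$ and $\varphi\in\BC[u]$, let $S[\varphi]$ be the coefficient of
$u^{-1}$ in $\varphi(u)S(u)$, so that $S[u^k]=S^{(k+1)}$. Rational functions of $z$ are always expanded
at $z=\infty$.

The algebra $X_0(\fg)$ is generated by the coefficients of series $\sE_i(z),\sF_i(z)=O(z^{-1})$ and
$\sD_a(z)=1+O(z^{-1})$, $a\le r+1$. Put $\sK_i(z)=\sD_b(z)^{-1}\sD_c(z)$ for the main $i$-edge $(b,c)$.
The defining relations, for all polynomials $\varphi,\psi,\varphi_k$, are
\begin{gather}
  [\sD_a(z),\sD_b(w)]=0,\label{X1}\\
  [\sE_i[\varphi],\sF_j[\psi]]=\delta_{ij}\,\sK_i[\varphi\psi],\label{X2}\\
  \sE_j[\varphi]\,\sD_a(z)=\sD_a(z)\,\sE_j[g_{aj}(z-u)\varphi],\label{X3}\\
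  [\sE_i[u\varphi],\sE_j[\psi]]-[\sE_i[\varphi],\sE_j[u\psi]]=
  \begin{cases}
    \hbar_i\big(\sE_i[\varphi]\sE_i[\psi]+\sE_i[\psi]\sE_i[\varphi]\big)&\text{if } i=j,\\
    (\alpha_i,\alpha_j)\,\sE_i[\varphi]\sE_j[\psi]&\text{if } i<j,
  \end{cases}\label{X4}\\
  \sum_{\pi\in S(n)}\ad\sE_i[\varphi_{\pi(1)}]\cdots\ad\sE_i[\varphi_{\pi(n)}]\big(\sE_j[\psi]\big)=0
  \qquad(i\ne j,\ n=1-a_{ij}),\label{X5}
\end{gather}
together with the \emph{opposites} of \eqref{X3}--\eqref{X5}, in which $\sE$ is replaced by $\sF$ and all
products are reversed. Here $g_{aj}(v)=1+(\eps_a,\alpha_j)/v$, with two exceptions:
\[
  g_{r+1,r}(v)=\frac{1-\frac1{2v}}{1-\frac1{2(v+1)}}\ \text{ in type }B,\qquad
  g_{r+1,r-1}(v)=1+\frac1{v-2}\ \text{ in type }C.
\]
In~\cite{JLM,FT} these relations are written with generating series. To translate, note that a series
$S(z)=O(z^{-1})$ satisfies $S(z)=S\big[\frac1{z-u}\big]$ and
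$\frac{S(z)-S(w)}{z-w}=-S\big[\frac1{(z-u)(w-u)}\big]$.\footnote{We have corrected two misprints
of~\cite{FT}. The second case of~\eqref{X4} is printed there for all $i\ne j$, which would force
$[\sE_i^{(1)},\sE_j^{(1)}]=0$ for adjacent nodes. In type $B$, the relation between $\sD_{r+1}$ and $\sF_r$ is
printed without reversing the products, contrary to the symmetry $\tau$ of Subsection~\ref{ssec:rtt}.}

\subsection{Extended RTT Yangian}

Let $\kappa=N/2-1$ in types $B,D$ and $\kappa=N/2+1$ in type $C$. The matrix
\[
  R(z)=1+\frac{\mathrm P}{z}-\frac{\mathrm Q}{z+\kappa},\qquad
  \mathrm P=\sum_{a,b}I_{ab}\otimes I_{ba},\qquad
  \mathrm Q=\sum_{a,b}\theta_a\theta_b\,I_{ab}\otimes I_{a'b'},
\]
satisfies the Yang--Baxter equation. A matrix $T(z)=(t_{ab}(z))$ of Laurent series in $z^{-1}$ over an
algebra is called \emph{Lax} if
\begin{equation}\label{eq:rtt}
  R_{12}(z-w)T_1(z)T_2(w)=T_2(w)T_1(z)R_{12}(z-w).
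\end{equation}
The algebra $X_0^\rtt(\fg)$ is generated by the coefficients of a universal Lax matrix $T(z)=1+O(z^{-1})$.

A \emph{Gauss decomposition} of a matrix over a ring is a factorization into a lower unitriangular, an
invertible diagonal and an upper unitriangular matrix. It is unique when it exists. It exists for any
matrix $1+Mz^{-1}+O(z^{-2})$, and the $z^{-1}$-coefficients of the three factors are then the strictly lower,
diagonal and strictly upper parts of $M$. We write
\begin{equation}\label{eq:gauss}
  T(z)=F(z)H(z)E(z)
\end{equation}
and denote the entries of the factors by $f_{cb}(z)$, $h_a(z)$, $e_{bc}(z)$, where $b<c$.
For the main $i$-edge $(b,c)$, put $e_i=e_{bc}$, $f_i=f_{cb}$ and $k_i=h_b^{-1}h_c$.

\begin{Thm}[{\cite[Theorem 5.14]{JLM}}, with $z$ replaced by $-z$]\label{thm:jlm}
The assignment
\begin{equation}\label{eq:ups}
  \sE_i(z)\mapsto e_i(z)/m_i,\qquad \sF_i(z)\mapsto f_i(z),\qquad \sD_a(z)\mapsto h_a(z)\quad(a\le r+1)
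\end{equation}
defines an algebra isomorphism $\Upsilon_0\colon X_0(\fg)\to X_0^\rtt(\fg)$.
\end{Thm}

\section{Shifted story}\label{sec:shifted}

\subsection{Shifted extended Drinfeld Yangians}

Let $\mu=(d_1,\dots,d_{r+1})\in\Lambda:=\BZ^{r+1}$. Define $d_a$ for $a>r+1$ by requiring that $d_a+d_{a'}$ be
independent of $a$. Then $\mu_i:=d_b-d_c$ is the same for both $i$-edges $(b,c)$. We call $\mu$
\emph{dominant}, and write $\mu\in\Lambda^+$, if all $\mu_i\ge0$.

For any $\mu\in\Lambda$, the algebra $X_{-\mu}(\fg)$ is defined by the same relations as $X_0(\fg)$, but with
$\sD_a(z)=z^{d_a}(1+O(z^{-1}))$. We shall use the following form of the shift homomorphisms of~\cite{FKPRW}.

\begin{Lem}\label{lem:shift}
Let $\Bbbk$ be $\BC$ or $\BC[x]$, and let $\lambda=(l_1,\dots,l_{r+1})\in\Lambda$. Suppose that the series
$\zeta_a(z)\in\Bbbk((z^{-1}))$, $a\le r+1$, have leading terms $z^{-l_a}$, and that $Z_i=\zeta_c/\zeta_b$ is a
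polynomial for each main $i$-edge $(b,c)$. Then there is a homomorphism
$X_{-\mu}(\fg)\to X_{-\mu-\lambda}(\fg)\otimes\Bbbk$ with
\[
  \sE_i[\varphi]\mapsto\sE_i[\varphi],\qquad \sF_i[\varphi]\mapsto\sF_i[Z_i\varphi],\qquad
  \sD_a(z)\mapsto\zeta_a(z)\sD_a(z).
\]
\end{Lem}

\begin{proof}
We have $\sK_i[\varphi]\mapsto\sK_i[Z_i\varphi]$. Hence each defining relation goes to another instance of
itself, up to scalar factors.
\end{proof}

\subsection{Antidominantly shifted extended RTT Yangians}\label{ssec:rtt}

For $\mu\in\Lambda^+$, the algebra $X^\rtt_{-\mu}(\fg)$ is generated by the coefficients of series
\begin{equation}\label{eq:shape}
  e_{bc}(z),\,f_{cb}(z)=O(z^{-1})\quad(b<c),\qquad h_a(z)=z^{d_a}(1+O(z^{-1})),
\end{equation}
subject to the condition that the product~\eqref{eq:gauss} is Lax. Since $R(z)$ is a symmetric matrix,
$t_{ab}(z)\mapsto t_{ba}(z)$ defines an anti-automorphism $\tau$, which fixes $h_a$ and exchanges $e_{bc}$ with $f_{cb}$.

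Here is the first main theorem. Its proof will be completed in Subsection~\ref{ssec:inverse}.

\begin{Thm}\label{thm:iso}
For every $\mu\in\Lambda^+$, the assignment~\eqref{eq:ups} defines an algebra isomorphism
$\Upsilon_{-\mu}\colon X_{-\mu}(\fg)\to X^\rtt_{-\mu}(\fg)$.
\end{Thm}

\subsection{From RTT to Drinfeld realization}

Put $A=X^\rtt_{-\mu}(\fg)$ and $\mathcal R=(A\otimes\End V)((w^{-1}))((z^{-1}))$. We use the first tensor factor
in~\eqref{eq:rtt} to regard $T(z)$ and $R(z-w)$ as $N\times N$ \emph{matrices over} $\mathcal R$, and the second
to regard $T(w),F(w),H(w),E(w)$ as invertible \emph{elements of} $\mathcal R$. Then~\eqref{eq:rtt} says that
entrywise conjugation by $T(w)$ takes $T(z)R(z-w)$ to $R(z-w)T(z)$.

The entry $R_{ab}(v)=\delta_{ab}+G_{ba}v^{-1}+O(v^{-2})$ is an operator on $V$ of weight $\eps_b-\eps_a$.
By Gaussian elimination, so are the $(a,b)$-entries of the factors of the Gauss decomposition
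$R(z-w)=F^R\rho E^R$. Such an operator is strictly upper triangular if $a>b$, diagonal if $a=b$, and strictly
lower triangular if $a<b$, as one sees from the linear form $\eps_a\mapsto\frac{N+1}2-a$. In particular, the $a$-th
entry of $\rho$ is $\rho_a=\diag(\rho_{ab}(z-w))_{b=1}^N$, for scalar series
$\rho_{ab}(v)=1+(\eps_a,\eps_b)v^{-1}+O(v^{-2})$. Set
\[
  \gamma_{abc}(v)=\rho_{ab}(v)/\rho_{ac}(v)=1+(\eps_a,\eps_b-\eps_c)v^{-1}+O(v^{-2}).
\]

Next take the Gauss decompositions
\[
  E(z)F^R=F^+U^+E^+,\qquad E^RF(z)=F^-U^-E^-
\]
over the subring $(A\otimes\End V)[w][[z^{-1}]]$. The entries of $E(z)F^R$ are upper triangular elements, and
$F^R$ is the identity matrix modulo strictly upper triangular ones. Hence the diagonal entries $U_a^+$ of $U^+$
are upper unitriangular elements of $\mathcal R$. Likewise, the $U_a^-$ are lower unitriangular.
With $(\ast)$ standing for a lower unitriangular matrix, we obtain the Gauss decompositions
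\begin{equation}\label{eq:two}
\begin{split}
  T(z)R(z-w)&=(\ast)\cdot H(z)U^+\rho\cdot\big(\rho^{-1}E^+\rho\,E^R\big),\\
  R(z-w)T(z)&=(\ast)\cdot\rho\,U^-H(z)\cdot\big(H(z)^{-1}E^-H(z)\,E(z)\big).
\end{split}
\end{equation}
By uniqueness, \emph{conjugation by $T(w)$ takes each factor in the first line to the corresponding factor in
the second}. We apply this to the diagonal factors first.

\begin{Lem}\label{lem:cartan}
The following hold in $A$.
\begin{enumerate}
\item[(a)] $[h_a(z),h_b(w)]=0$.
\item[(b)] $E^{(1)}\in A\otimes\fg$.
\item[(c)] In type $D$, $e_{r,r+1}(z)=f_{r+1,r}(z)=0$.
\item[(d)] For every edge $(b,c)$, $e_{bc}[\varphi]\,h_a(z)=h_a(z)\,e_{bc}[\gamma_{abc}(z-u)\varphi]$.
\item[(e)] For the main $i$-edge $(b,c)$, $e_{c'b'}(z)=-\theta_b\theta_c\,e_i(z+s_i)$, where $s_i\in\BC$
does not depend on $\mu$, and $s_i=0$ if $m_i=2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The $a$-th entries of the diagonal factors give
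\[
  H(w)\cdot E(w)\,h_a(z)U_a^+\rho_a\,E(w)^{-1}=F(w)^{-1}\rho_aU_a^-h_a(z)\,F(w)\cdot H(w).
\]
The left side is upper triangular and the right side is lower triangular. So both equal their diagonal parts,
$H(w)h_a(z)\rho_a$ and $\rho_ah_a(z)H(w)$. This proves (a), and also
\begin{equation}\label{eq:twist}
  h_a(z)^{-1}E(w)h_a(z)\cdot U_a^+=\rho_a\,E(w)\,\rho_a^{-1}.
\end{equation}

The $z^{-1}$-coefficient $F^{R,(1)}$ of $F^R$ has entries in $\fg$, and
\[
  E(z)F^R=F^RE(z)+[E^{(1)},F^{R,(1)}]z^{-2}+O(z^{-3}).
\]
Thus $U_a^+=1+u_az^{-2}+O(z^{-3})$, where $u_a=[E^{(1)},F^{R,(1)}]_{aa}\in A\otimes\fg$. The coefficient of
$z^{-2}w^0$ in~\eqref{eq:twist} reads $u_a=[G_{aa},E^{(1)}]$. The $G_{aa}$ span the Cartan subalgebra, and
$E^{(1)}$ has no component of weight zero, so (b) follows.

For $c=b+1$, the $(b,c)$-entry of~\eqref{eq:twist} is
\begin{equation}\label{eq:entry}
  h_a(z)^{-1}e_{bc}(w)h_a(z)+(U_a^+)_{bc}=\gamma_{abc}(z-w)\,e_{bc}(w).
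\end{equation}
Multiply by $\varphi(w)$ and take the coefficient of $w^{-1}$. Since $U_a^+$ contains no negative powers of $w$,
we get the formula in (d) for this pair. Write $\log(z^{-d_a}h_a(z))=\sum_{k\ge0}\xi_{a,k}z^{-k-1}$.
Taking the logarithm of the conjugation operator in (d), we find
\begin{equation}\label{eq:xi}
  [e_{bc}[\varphi],\xi_{a,k}]=e_{bc}\Big[\big((\eps_a,\eps_b-\eps_c)u^k+\text{lower terms}\big)\varphi\Big],
\end{equation}
where the lower terms do not depend on $\varphi$ or $\mu$. Choose $a$ with $(\eps_a,\eps_b-\eps_c)\ne0$ and put
$\xi=\xi_{a,1}/(\eps_a,\eps_b-\eps_c)$. Then $[e_{bc}[\varphi],\xi]=e_{bc}[(u+s_{bc})\varphi]$ for a constant
$s_{bc}$, whence
\begin{equation}\label{eq:from-zero}
  e_{bc}(z-s_{bc})=\sum_{k\ge0}z^{-k-1}(-\ad\xi)^k\big(e_{bc}^{(1)}\big).
\end{equation}

In type $D$, part (b) gives $e^{(1)}_{r,r+1}=0$, so (c) follows from~\eqref{eq:from-zero} and $\tau$.
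Then $(U_a^+)_{r,r+1}=0$ by~\eqref{eq:entry}. Consequently the $(b,c)$-entry of~\eqref{eq:twist} has the
form~\eqref{eq:entry} also for the edges $(r-1,r+1)$ and $(r,r+2)$ of type $D$, the only edges with $c\ne b+1$.
So (d), \eqref{eq:xi} and~\eqref{eq:from-zero} hold for all edges. Finally,
$e^{(1)}_{c'b'}=-\theta_b\theta_ce^{(1)}_{bc}$ by (b). Applying~\eqref{eq:from-zero} to both $i$-edges with the
same $\xi$ gives (e), with $s_i=s_{c'b'}-s_{bc}$.
\end{proof}

From the upper triangular factors we only need the zero modes. Let $\partial_i=\ad e_i^{(1)}$, acting entrywise
on matrices over $A$, and let $\delta_i=\delta_{\mu_i,0}$. For a matrix $M$, let $M_{[n]}$ be its part of
\emph{height} $n$, formed by the entries $(b,c)$ with $\eps_b-\eps_c=\sum n_j\alpha_j$ and $\sum n_j=n$.

\begin{Lem}\label{lem:zero}
We have
\begin{equation}\label{eq:zero}
  \partial_iT(z)=T(z)Y_i-\delta_iY_iT(z).
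\end{equation}
Consequently, for every edge $(b,c)$ and every $n\ge1$,
\begin{gather}
  \partial_if_{cb}(z)=(Y_i)_{cb}\big(h_b(z)^{-1}h_c(z)-\delta_i\big),\label{eq:zeroF}\\
  \partial_iE_{[n]}(z)=[E_{[n+1]}(z),Y_i]-[E_{[1]}(z),Y_i]\,E_{[n]}(z).\label{eq:zeroE}
\end{gather}
\end{Lem}

\begin{proof}
Consider the $(b,c)$-entries of the last factors in~\eqref{eq:two}, for the main $i$-edge $(b,c)$. In the first
line, the coefficient of $z^{-1}$ is $e_i^{(1)}+Y_i$. In the second line, the entry is
$h_b(z)^{-1}E^-_{bc}h_c(z)+e_i(z)$; in type $D$ this uses Lemma~\ref{lem:cartan}(c). As
$E^-_{bc}=Y_iz^{-1}+O(z^{-2})$ and $\mu_i\ge0$, its coefficient of $z^{-1}$ is $\delta_iY_i+e_i^{(1)}$. Thus
$T(w)(e_i^{(1)}+Y_i)=(e_i^{(1)}+\delta_iY_i)T(w)$, which is~\eqref{eq:zero}.

Multiplying~\eqref{eq:zero} by $F^{-1}$ on the left and by $E^{-1}$ on the right, we get
\[
  F^{-1}(\partial_iF)H+\partial_iH+H(\partial_iE)E^{-1}=HEY_iE^{-1}-\delta_iF^{-1}Y_iFH .
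\]
By Lemma~\ref{lem:cartan}(c), $E-1$ lives in positive heights and $F-1$ in negative heights, while $Y_i$ has
height $-1$. The part of height $-1$ is therefore $(\partial_iF_{[-1]})H=HY_i-\delta_iY_iH$, which
is~\eqref{eq:zeroF}. The part of positive height gives
$(\partial_iE)E^{-1}=EY_iE^{-1}-Y_i-[E_{[1]},Y_i]$, and multiplication by $E$ yields~\eqref{eq:zeroE}.
\end{proof}

\begin{Prop}\label{prop:hom}
The assignment~\eqref{eq:ups} defines a homomorphism $\Upsilon_{-\mu}\colon X_{-\mu}(\fg)\to A$.
\end{Prop}

\begin{proof}
Relation~\eqref{X1} is Lemma~\ref{lem:cartan}(a). In view of $\tau$, it remains to check
\eqref{X2}--\eqref{X5}. The factors $m_i$ matter only in~\eqref{X2}.

\medskip\noindent
$\bullet$ \emph{Low modes.} The coefficient of $z^{-1}$ in~\eqref{eq:zeroE} is
$\partial_iE^{(1)}_{[n]}=[E^{(1)}_{[n+1]},Y_i]$, so that
$\partial_i^nE^{(1)}_{[1]}=(-\ad Y_i)^nE^{(1)}_{[n+1]}$. For $i\ne j$ and $n=1-a_{ij}$, the weight
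$\alpha_j+n\alpha_i$ does not occur in $\fg$. Hence Lemma~\ref{lem:cartan}(b) gives
\begin{equation}\label{eq:serre}
  \partial_i^{\,1-a_{ij}}\big(e_j^{(1)}\big)=0 .
\end{equation}

Now let $i,j$ be arbitrary and let $(b,c)$ be the main $j$-edge. To the coefficient of $z^{-2}$
in~\eqref{eq:zeroE} with $n=1$, apply the functional
$M\mapsto\frac12\tr(Y_jM)=\frac12(M_{bc}-\theta_b\theta_cM_{c'b'})$. By Lemma~\ref{lem:cartan}(b)
and~\eqref{eq:chev}, we have $[E^{(1)}_{[1]},Y_i]=e_i^{(1)}\diag((\alpha_i,\eps_a))_a$. Using
Lemma~\ref{lem:cartan}(e) and $\eps_b+\eps_{c'}=\alpha_j$, we obtain
\[
  \big[e_i^{(1)},\,e_j^{(2)}-\tfrac{s_j}2e_j^{(1)}\big]
  =\tfrac12\tr\big([Y_i,Y_j]E^{(2)}_{[2]}\big)-\tfrac{(\alpha_i,\alpha_j)}2\,e_i^{(1)}e_j^{(1)}.
\]
The trace is skew-symmetric in $i,j$, so symmetrizing gives
\begin{equation}\label{eq:quad}
  [e_i^{(2)},e_j^{(1)}]-[e_i^{(1)},e_j^{(2)}]
  =\tfrac{(\alpha_i,\alpha_j)}2\big(e_i^{(1)}e_j^{(1)}+e_j^{(1)}e_i^{(1)}\big)
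   +\tfrac{s_i-s_j}2\,[e_i^{(1)},e_j^{(1)}].
\end{equation}

\medskip\noindent
$\bullet$ \emph{Constants.} The series $\gamma_{abc}$ and the numbers $s_i$ do not depend on $\mu$, so we may
identify them at $\mu=0$. There, $T(z)\mapsto R(z)$ is a representation with $e_j^{(1)}\mapsto Y_j$. Hence
$e_j[1]\ne0$, and $[e_i^{(1)},e_j^{(1)}]\neq0$ for adjacent $i,j$. The kernel of $\varphi\mapsto e_j[\varphi]$
is invariant under translations, due to the automorphisms $T(z)\mapsto T(z-t)$. As it does not contain $1$, it is
zero. Comparing Lemma~\ref{lem:cartan}(d) and~\eqref{eq:quad} with Theorem~\ref{thm:jlm}, we conclude that
\[
  \gamma_{abc}=g_{aj}\ \text{ for $a\le r+1$ and the main $j$-edge $(b,c)$},\qquad
  s_i-s_j=(\alpha_i,\alpha_j)\ \text{ for adjacent } i<j.
\]
Return to an arbitrary $\mu$. We have proved~\eqref{X3}. By~\eqref{eq:serre} and~\eqref{eq:quad}, the relations
\eqref{X4} and \eqref{X5} hold when all the polynomials equal $1$. By~\eqref{eq:zeroF}, the relation~\eqref{X2}
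holds for $\varphi=1$ and all $\psi$.

\medskip\noindent
$\bullet$ \emph{All modes.} The matrix $((\eps_a,\alpha_j))_{a,j\le r}$ is invertible. By~\eqref{eq:xi} and
induction on the degree, for each $i$ and $\chi\in\BC[u]$ there is thus a linear combination $\xi$ of the
$\xi_{a,k}$ for which the derivation $\nabla_{i,\chi}=[\,\cdot\,,\xi]$ acts by
\[
  e_j[\varphi]\mapsto\delta_{ij}\,e_j[\chi\varphi],\qquad
  f_j[\varphi]\mapsto-\delta_{ij}\,f_j[\chi\varphi],\qquad h_a(z)\mapsto0 .
\]
Here the second formula follows from the first by $\tau$. Applying $\nabla_{i,\varphi}$ to the known case
of~\eqref{X2} gives~\eqref{X2} in general.

In \eqref{X4} or \eqref{X5}, the difference of the two sides is multilinear in polynomials attached to the nodes
$i,j$, and symmetric in those attached to the same node. We regard it as a linear map $S$ on polynomials in
several variables, which factors through symmetrization within each node. We know that $S(1)=0$. Moreover,
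$\nabla_{l,u^k}S(\Phi)=S(p\,\Phi)$, where $p$ is the $k$-th power sum of the variables attached to the node $l$.
Power sums generate the symmetric polynomials, so $S=0$.
\end{proof}

\subsection{From Drinfeld to RTT realization}

The same identities recover the Gauss factors from the Drinfeld currents.

\begin{Lem}\label{lem:recover}
(a) Each coefficient of $e_{bc}(z)$ is a linear combination of monomials
$e_{i_1}[\varphi_1]\cdots e_{i_n}[\varphi_n]$ with $\alpha_{i_1}+\dots+\alpha_{i_n}=\eps_b-\eps_c$.
The same holds for $f_{cb}(z)$ and the $f_i[\varphi]$.

\noindent
(b) For every $i$-edge $(b,c)$ we have $h_c(z)=h_b(z)k_i(z+s)$, where $s=0$ for the main edge and $s=s_i$ for
its mirror.

\noindent
In particular, $\Upsilon_{-\mu}$ is surjective.
\end{Lem}

\begin{proof}
(a) We use induction on the height; heights $0$ and $1$ are covered by Lemma~\ref{lem:cartan}(c,\,e).
The map $M\mapsto([M,Y_i])_{i=1}^r$ is injective on each weight space of $\End V$ of positive height, because
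a lowest weight vector of a finite-dimensional $\fg$-module has antidominant weight. Hence the entries of
$E_{[n+1]}$ in positions of weight $\beta$ are linear combinations of the entries of the matrices
$[E_{[n+1]},Y_i]$ in positions of weight $\beta-\alpha_i$. By~\eqref{eq:zeroE}, these matrices equal
$\partial_iE_{[n]}+[E_{[1]},Y_i]E_{[n]}$, which gives the induction step. For $f_{cb}$, apply $\tau$.

(b) For a main edge this is the definition of $k_i$. For any other $i$-edge $(b,c)$, we have $(Y_i)_{cb}=-1$,
$m_i=1$ and $f_{cb}(z)=-f_i(z+s_i)$. Apply $\partial_i$ to the last equality and use~\eqref{eq:zeroF}.
\end{proof}

\section{Lax matrices}\label{sec:lax}

\subsection{The universal normalized limit and proof of the key isomorphism}\label{ssec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Proposition~\ref{prop:hom} and Lemma~\ref{lem:recover}, it suffices to construct a left inverse of
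$\Upsilon_{-\mu}$. Put $X=X_{-\mu}(\fg)$. Since $\mu$ is dominant, Lemma~\ref{lem:shift} applies to
$\zeta_a(z)=(z+x)^{-d_a}$, with $Z_i(z)=(z+x)^{\mu_i}$, and gives a homomorphism $\iota\colon X_0(\fg)\to X[x]$.
Let $\tilde T=\tilde F\tilde H\tilde E$ be the image of the unshifted matrix~\eqref{eq:gauss} under
$\iota\circ\Upsilon_0^{-1}$. With $x^\mu=\diag(x^{d_1},\dots,x^{d_N})$, set
\begin{equation}\label{eq:L}
  L(z)=\Big(\frac{z+x}x\Big)^{d_1}x^\mu\,\tilde T(z)
  =\Big(x^\mu\tilde F(z)x^{-\mu}\Big)\cdot\Big(\Big(\frac{z+x}x\Big)^{d_1}x^\mu\tilde H(z)\Big)\cdot\tilde E(z).
\end{equation}
As $d_a+d_{a'}$ is constant, $x^\mu\otimes x^\mu$ commutes with $R(z)$. So $L(z)$ is a Lax matrix over
$X[x^{\pm1}]$. Lemma~\ref{lem:recover} for the unshifted algebra describes the three factors in~\eqref{eq:L}.
\begin{itemize}
\item The last factor does not depend on $x$. Its entry at the main $i$-edge is $m_i\sE_i(z)$.
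\item The first factor arises from $F(z)$ by the substitution
$f_i[\varphi]\mapsto\sF_i[(1+u/x)^{\mu_i}\varphi]$ in the monomials of Lemma~\ref{lem:recover}(a). Indeed,
$\eps_b-\eps_c=\sum n_i\alpha_i$ implies $d_b-d_c=\sum n_i\mu_i$.
\item The first entry of the middle factor is $\sD_1(z)$. Along an $i$-edge, the entry gets multiplied by
$\big(1+\frac{z+s}x\big)^{\mu_i}\sK_i(z+s)$, with $s$ as in Lemma~\ref{lem:recover}(b).
\end{itemize}
All three factors thus have coefficients in $X[x^{-1}]$, and we may set $x^{-1}=0$. The result is a Lax matrix
over $X$ whose Gauss factors have the form~\eqref{eq:shape}, because $\sK_i(z)$ has leading term $z^{-\mu_i}$.
It defines a homomorphism $\Theta\colon X^\rtt_{-\mu}(\fg)\to X$ with
\[
  e_i(z)\mapsto m_i\sE_i(z),\qquad f_i(z)\mapsto\sF_i(z),\qquad h_a(z)\mapsto\sD_a(z)\quad(a\le r+1).
\]
Hence $\Theta\circ\Upsilon_{-\mu}=\mathrm{id}$.
\end{proof}

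\subsection{Homomorphisms $\Psi_D$}

The $\Lambda$-valued divisors $D$ on $\mathbb P^1$ considered in~\cite[\S2.2.2, \S3.2, \S4.2]{FT} amount to the
following data:
\begin{itemize}
\item monic polynomials $Z_1,\dots,Z_r\in\BC[z]$ and a ratio $Z_0$ of monic polynomials, which record the part
of $D$ away from $\infty$;
\item integers $n_1,\dots,n_r\ge0$ (denoted there by $a_i$), which record the sum of all coefficients of $D$.
\end{itemize}
Let $\CA$ be the algebra of difference operators generated by commuting variables $p_{ik}$ ($1\le k\le n_i$),
commuting shifts $e^{\pm q_{ik}}$ with
$e^{q_{ik}}p_{jl}=(p_{jl}-\delta_{ij}\delta_{kl}\hbar_i)e^{q_{ik}}$, and the inverses of
$p_{ik}-p_{il}+m\hbar_i$ for $k\ne l$, $m\in\BZ$. Put $P_i(z)=\prod_k(z-p_{ik})$ and
\[
  P_{ij}(z)=\prod_{m=1}^{-a_{ji}}P_j(z-m\hbar_j)\quad(j<i),\qquad
  P_{ij}(z)=\prod_{m=1}^{-a_{ji}}P_j(z+(m-1)\hbar_j)\quad(j>i).
\]
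Let $\Pi(z)=P_1(z)$, except that $\Pi(z)=P_1(z)P_1(z+\frac12)$ for $\fg=\sso_3$. Fix any orientation of the Dynkin
diagram, and consider the assignment
\begin{equation}\label{eq:gklo}
\begin{gathered}
  \sE_i(z)\mapsto\frac1{\hbar_i}\sum_k
    \frac{\prod_{j\to i}P_{ij}(p_{ik})}{(z-p_{ik})\prod_{l\ne k}(p_{ik}-p_{il})}\,e^{q_{ik}},\\
  \sF_i(z)\mapsto-\sum_k
    \frac{Z_i(p_{ik}+\hbar_i)\prod_{j\leftarrow i}P_{ij}(p_{ik}+\hbar_i)}
         {(z-p_{ik}-\hbar_i)\prod_{l\ne k}(p_{ik}-p_{il})}\,e^{-q_{ik}},\\
  \sK_i(z)\mapsto\frac{Z_i(z)\prod_{j\ne i}P_{ij}(z)}{P_i(z)P_i(z-\hbar_i)},\qquad
  \sD_1(z)\mapsto Z_0(z)\,\Pi(z).
\end{gathered}
\end{equation}
The last line determines the images of $\sD_1,\dots,\sD_{r+1}$. Their degrees in $z$ form the element
$\mu=D|_\infty$ of $\Lambda$. We call $D$ \emph{dominant} ($\Lambda^+$-valued in~\cite{FT}) if $\mu\in\Lambda^+$.

We quote the following result. It is usually stated for the currents evaluated at $z+\sigma_i$, where
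$\sigma_i-\sigma_j=(\alpha_i,\alpha_j)/2$ for adjacent $i<j$, and with $\sE_i,\sF_i$ rescaled by mutually inverse
constants. In those terms, the relations below are the defining relations of the non-extended shifted Yangian.

\begin{Thm}[{\cite[Theorem B.15]{BFN}, \cite[Theorem 5.4]{NW}}]\label{thm:gklo}
Let all $Z_i=1$. The images of $\sE_i,\sF_i,\sK_i$ in~\eqref{eq:gklo} satisfy \eqref{X2}, \eqref{X4}, \eqref{X5},
and the relation~\eqref{X3} with $\sD_a,\,g_{aj}$ replaced by $\sK_i,\,g_{cj}/g_{bj}$ for the main $i$-edge $(b,c)$.
They also satisfy the opposites of the last three relations.
\end{Thm}

\begin{Prop}
For every $D$, the assignment~\eqref{eq:gklo} defines a homomorphism $\Psi_D\colon X_{-\mu}(\fg)\to\CA$.
\end{Prop}

\begin{proof}
Lemma~\ref{lem:shift}, with $\zeta_1=Z_0$ and $\zeta_c=Z_i\zeta_b$ along the main edges, reduces the claim to the
case $Z_0=\dots=Z_r=1$. Relation~\eqref{X1} is clear. Each $\sD_a$ is a product of $\sD_1$ and some of the
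$\sK_i$. So, by Theorem~\ref{thm:gklo}, only~\eqref{X3} and its opposite for $a=1$ remain. They hold term by
term, since
\[
  e^{q_{jk}}\,\Pi(z)=\Pi(z)\,g_{1j}(z-p_{jk})\,e^{q_{jk}},\qquad
  \Pi(z)\,e^{-q_{jk}}=g_{1j}(z-p_{jk}-\hbar_j)\,e^{-q_{jk}}\,\Pi(z).\qedhere
\]
\end{proof}

\subsection{Regularity of Lax matrices}

For a dominant $D$, Theorem~\ref{thm:iso} allows us to define the Lax matrix of~\cite[\S2.3.1]{FT} directly as
\[
  T_D(z)=\Psi_D\circ\Upsilon_{-\mu}^{-1}\big(T(z)\big).
\]

\begin{Thm}\label{thm:poly}
For every dominant $D$, the matrix $T_D(z)/Z_0(z)$ is a Lax matrix with entries in $\CA[z]$.
\end{Thm}

\begin{proof}
It is Lax, being a scalar multiple of a homomorphic image of $T(z)$. Let $W\subset A((z^{-1}))$ be the space of
series which $\Psi_D\circ\Upsilon_{-\mu}^{-1}$ maps into $Z_0(z)\CA[z]$. It is stable under commutators with
elements of $A$, and it contains $t_{11}(z)=h_1(z)$ by~\eqref{eq:gklo}. For an $i$-edge $(b,c)$, the
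identity~\eqref{eq:zero} and its image under $\tau$ give
\[
  (Y_i)_{cb}\,t_{1c}(z)=[e_i^{(1)},t_{1b}(z)],\qquad
  (Y_i)_{cb}\,t_{ca}(z)=[t_{ba}(z),f_i^{(1)}]+\delta_i\sum_{l=1}^N(Y_i)_{al}\,t_{bl}(z).
\]
Here $(Y_i)_{cb}\ne0$, and every index is reached from $1$ by a chain of edges. By the first formula, $W$ contains
the first row of $T(z)$. By the second, it then contains every row.
\end{proof}

\begin{thebibliography}{FKPRW}

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg, H.~Nakajima,
\emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}
(with appendices by the authors and J.~Kamnitzer, R.~Kodera, B.~Webster, A.~Weekes),
Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[FKPRW]{FKPRW} M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov, A.~Weekes,
\emph{Comultiplication for shifted Yangians and quantum open Toda lattice},
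Adv. Math. \textbf{327} (2018), 349--389.

\bibitem[FPT]{FPT} R.~Frassek, V.~Pestun, A.~Tsymbaliuk,
\emph{Lax matrices from antidominantly shifted Yangians and quantum affine algebras: A-type},
Adv. Math. \textbf{401} (2022); arXiv:2001.04929.

\bibitem[FT]{FT} R.~Frassek, A.~Tsymbaliuk,
\emph{Rational Lax matrices from antidominantly shifted extended Yangians: BCD types},
Comm. Math. Phys. \textbf{392} (2022); arXiv:2104.14518.

\bibitem[GKLO]{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin,
\emph{On a class of representations of the Yangian and moduli space of monopoles},
Comm. Math. Phys. \textbf{260} (2005), 511--525.

\bibitem[GTW]{GTW} S.~Gautam, V.~Toledano Laredo, C.~Wendlandt,
\emph{The meromorphic $R$-matrix of the Yangian}, arXiv:1907.03525.

\bibitem[HZ]{HZ} D.~Hernandez, H.~Zhang,
\emph{Shifted Yangians and polynomial $R$-matrices}, arXiv:2103.10993.

\bibitem[JLM]{JLM} N.~Jing, M.~Liu, A.~Molev,
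\emph{Isomorphism between the $R$-matrix and Drinfeld presentations of Yangian in types $B$, $C$ and $D$},
Comm. Math. Phys. \textbf{361} (2018), 827--872; arXiv:1705.08155.

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes, O.~Yacobi,
\emph{Yangians and quantizations of slices in the affine Grassmannian},
Algebra Number Theory \textbf{8} (2014); arXiv:1209.0349.

\bibitem[L]{L} S.~Levendorskii,
\emph{On generators and defining relations of Yangians},
J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[LT]{LT} K.~L.~Leung, A.~Tsymbaliuk,
\emph{RTT approach to shifted quantum affine algebras in super type $A$}, arXiv:2612.13601.

\bibitem[NW]{NW} H.~Nakajima, A.~Weekes,
\emph{Coulomb branches of quiver gauge theories with symmetrizers},
J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1907.06552.

\end{thebibliography}

\end{document}
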